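\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title{Overlap and separation in a two species system\\ on all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two species system of De Masi and Ferrari, order $\eps^{-1}$ colored particles perform independent random walks, and the rightmost $a$-particle and the leftmost $b$-particle change color at rate $\kappa\eps$. We prove that the associated free boundary problem has a unique global classical solution for arbitrary initial measures, that its boundaries are smooth, and that they are the limits of the two extreme particles. The hydrodynamic description holds exactly for times $o(\eps^{-3})$. We also find the limit law of the distance between the extreme particles at times of order $\eps^{-3}$ and at all longer times, when the species are completely separated.
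\end{abstract}

\section{Introduction}

We study the particle system introduced by De Masi and Ferrari \cite{DF}. Finitely many particles perform independent random walks on $\Z$, and each carries a color, $a$ or $b$. Two independent clocks of rate $\la$ act on the colors. One turns the rightmost $a$-particle into $b$, and the other turns the leftmost $b$-particle into $a$. Thus the clocks sort the colors while the walks mix them. The outcome at time $s$ is measured by $X_s-Y_s$, where $X_s$ and $Y_s$ are the positions of these two particles. The species overlap when this difference is positive and are separated when it is negative.

The problem posed in \cite{DF} is to find how $X_s-Y_s$ evolves. That paper takes $\la=\kappa\eps$ and order $\eps^{-1}$ particles, and proves that the two densities have a limit at times of order $\eps^{-2}$. It also proves that the limit solves a free boundary problem, provided this problem has a regular solution. Existence of the solution was left open, and is still an assumption in \cite[Section 15.4]{book}. The behavior of $X_s$ and $Y_s$, which does not follow from that of the densities, was left open as well.

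Here we remove the assumption, allow arbitrary initial profiles, and determine $X_s-Y_s$ to leading order at all times. On the hydrodynamic scale the two particles follow the free boundaries, which are $C^\infty$ curves. For $\eps^{-2}\ll s\ll\eps^{-3}$ the overlap is deterministic and decreases like $\eps^{-2}s^{-1/2}$, as the equation predicts. At $s\asymp\eps^{-3}$ the equation ceases to be valid: $X_s-Y_s$ has order $\eps^{-1/2}$, is random, and takes both signs. For $s\gg\eps^{-3}$ the species are separated by a gap of order $\eps\sqrt s$.

The method of \cite{DF} is a comparison with barriers, developed in \cite{DFP,CDGP}. We use instead an obstacle problem for the distribution functions. This point of view comes from the work of Berestycki, Brunet, Nolen and Penington on branching systems with selection \cite{BBP,BBNP}; convergence of the extreme particle for one such system is proved in \cite{bees}. Identifying a limit through uniqueness for a formulation in which the boundary does not appear is the approach of Atar \cite{Atar}. Higher regularity of the boundary in the related inverse first-passage problem is studied in \cite{CCS}. These works concern a single species. The closest precedent for our long time results is due to De Masi, Ferrari and Presutti \cite{DFP}. For the exclusion process with the analogous boundary mechanism at rate $J$, they show by a drift computation that the stationary interface has mean width $1/(2J)$. Formula \eqref{mean} below is a counterpart of theirs.

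\section{Model and Results}\label{sec:model}

\textbf{The initial condition.} Let $u_0,v_0$ be finite nonzero positive measures on $\R$, with masses $m_a,m_b$, and put $m=m_a+m_b$. There are $M=\lfloor m/\eps\rfloor$ particles. Their initial positions and colors $(x_i,\sigma_i)\in\Z\times\{a,b\}$ are independent and identically distributed, and the law of $(\eps x_1,\sigma_1)$ converges weakly to $m^{-1}(u_0\otimes\delta_a+v_0\otimes\delta_b)$ as $\eps\to0$. All limits in $\eps$ may be taken along sequences.

We call \emph{standard} the data considered in \cite{DF}. There $u_0$ and $v_0$ are continuous densities, positive exactly on bounded intervals $(r_-,U_0)$ and $(V_0,r_+)$ with $r_-<V_0<U_0<r_+$. The probabilities of $(x,a)$ and $(x,b)$ are proportional to $u_0(\eps x)$ and $v_0(\eps x)$.

\medskip\noindent
\textbf{The evolution.} The positions $x_i(s)$ are independent symmetric nearest neighbor walks of total jump rate one. Independently, \emph{right marks} and \emph{left marks} occur at the times of two Poisson processes of rate $\la=\kappa\eps$, where $\kappa>0$. A right mark recolors the rightmost $a$-particle and a left mark recolors the leftmost $b$-particle. Ties are resolved by the labels, and a mark has no effect if the color in question is absent.

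Let $A_s$ be the set of labels of the $a$-particles and let $N_s=|A_s|$. For $x\in\R$ put
\begin{align*}
X_s&=\max_{i\in A_s}x_i(s),& F_s(x)&=\#\{i\in A_s:\ x_i(s)\ge x\},\\
Y_s&=\min_{i\notin A_s}x_i(s),& G_s(x)&=\#\{i\notin A_s:\ x_i(s)< x\},
\end{align*}
with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

\medskip\noindent
\textbf{The free boundary problem.} The system proposed in \cite{DF} is
\begin{equation}\label{fbp}
\begin{aligned}
u_t&=\tfrac12u_{rr}+\kappa\delta_{V_t}\quad (r<U_t),& u(U_t,t)&=0,& u_r(U_t^-,t)&=-2\kappa,\\
v_t&=\tfrac12v_{rr}+\kappa\delta_{U_t}\quad (r>V_t),& v(V_t,t)&=0,& v_r(V_t^+,t)&=2\kappa.
\end{aligned}
\end{equation}

\begin{definition}
A \emph{classical solution} on $(0,T)$ consists of $C^1$ curves $V_t<U_t$ and continuous functions $u,v\ge0$ on $\R\times(0,T)$, which vanish for $r\ge U_t$ and for $r\le V_t$ respectively. The two equations hold in distributions. The derivatives $u_r$ and $v_r$ extend continuously to $U$ from the left and to $V$ from the right, with the values in \eqref{fbp}. The masses are bounded on bounded time intervals, and $(u,v)(\cdot,t)\to(u_0,v_0)$ weakly as $t\downarrow0$.
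\end{definition}

A regular solution in the sense of \cite{DF} is classical. We do not ask for differentiability at $t=0$, since the data are arbitrary. Nor do we ask for bounded supports, since $u+v$ solves the heat equation. Let $\Phi$ be the standard normal distribution function and let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$.

\begin{thm}\label{thm:pde}
For all $u_0,v_0$ there is a classical solution on $(0,\infty)$, and every classical solution on an interval $(0,T)$ is its restriction. The curves $U,V$ are $C^\infty$ on $(0,\infty)$. We have $u>0$ for $r<U_t$ and $v>0$ for $r>V_t$, and
\begin{equation}\label{width}
\lim_{t\to\infty}\sqrt t\,(U_t-V_t)=\frac{m}{2\kappa}\,I\Big(\frac{m_a}{m}\Big).
\end{equation}
For standard data, $(U_t,V_t)\to(U_0,V_0)$ as $t\downarrow0$.
\end{thm}

For this solution put $f(r,t)=\int_r^\infty u(\cdot,t)$ and $g(r,t)=\int_{-\infty}^rv(\cdot,t)$. The error in the densities is
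\[
\mathcal E_\eps(t)=\sup_r\big|\eps F_{\eps^{-2}t}(r/\eps)-f(r,t)\big|+\sup_r\big|\eps G_{\eps^{-2}t}(r/\eps)-g(r,t)\big|.
\]

\begin{thm}\label{thm:hydro}
For all $0<t_0<T<\infty$, in probability as $\eps\to0$,
\[
\sup_{t_0\le t\le T}\Big\{\mathcal E_\eps(t)+|\eps X_{\eps^{-2}t}-U_t|+|\eps Y_{\eps^{-2}t}-V_t|\Big\}\longrightarrow0 .
\]
For standard data one may take $t_0=0$.
\end{thm}

In particular the hydrodynamic limit constructed in \cite{DF} is a classical solution of \eqref{fbp} for all $t>0$. To describe longer times we need one more process.

\medskip\noindent
\textbf{The interface process.} Let $\mu>0$. Put particles at the origin and at the points of a Poisson process of intensity $\mu$ on $\R$. Color $a$ those in $(-\infty,0]$ and color $b$ the others. Let them move as independent standard Brownian motions, and let right and left marks act as above, each at rate one. In a bounded time only finitely many particles visit a given bounded interval or change color. Hence the rightmost $a$-particle $X(t)$ and the leftmost $b$-particle $Y(t)$ are well defined.

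\begin{proposition}\label{prop:interface}
As $t\to\infty$, the law of $X(t)-Y(t)$ converges to a law $\nu_\mu$ with moments of all orders. We have $\nu_\mu((0,\infty))>0$ and
\begin{equation}\label{mean}
\int z\,\nu_\mu(dz)=\frac\mu2-\frac1\mu .
\end{equation}
\end{proposition}

In the next theorem $\rho_s=M\,I(N_s/M)/\sqrt s$. To leading order this is the number of particles per site where the two species meet.

\begin{thm}\label{thm:long}
Let $s=s(\eps)$ satisfy $\eps^2s\to\infty$ and $\kappa m^{-2}\eps^3s\to\theta\in[0,\infty]$. Then $N_s/M$ converges in law to a variable $\alpha$. If $\theta<\infty$, $\alpha$ is the position at time $2\theta$ of a Brownian motion reflected in $[0,1]$ and started at $m_a/m$. If $\theta=\infty$, it is uniform on $[0,1]$. In probability,
\begin{equation}\label{profile}
\sup_z\big|M^{-1}F_s(z\sqrt s)-\big(N_s/M-\Phi(z)\big)^+\big|\longrightarrow0,
\end{equation}
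and the same holds for $G_s$ with the negative part. Moreover:
\begin{enumerate}
\item[(a)] If $\theta=0$, then $2\la(X_s-Y_s)/\rho_s\to1$ in probability.
\item[(b)] If $0<\theta<\infty$, then $\big(N_s/M,\sqrt\la\,(X_s-Y_s)\big)$ converges in law to $(\alpha,Z)$. Given $\alpha$, the law of $Z$ is $\nu_\mu$ with $\mu=I(\alpha)/\sqrt\theta$.
\item[(c)] If $\theta=\infty$, then $\big(N_s/M,\rho_s(Y_s-X_s)\big)$ converges in law to $(\alpha,\mathbf e)$, where $\mathbf e$ is exponential of mean one and independent of $\alpha$.
\end{enumerate}
\end{thm}

In lattice units \eqref{mean} reads $\rho_s/(2\la)-1/\rho_s$, so it interpolates between (a) and (c). We do not have a closed formula for $\nu_\mu$ itself. The theorems give the exact range of validity of \eqref{fbp} and the exact time scale of separation.

\begin{corollary}\label{cor}
Let $t=t(\eps)$ be bounded away from zero, or let $t(\eps)\ge0$ be arbitrary if the data are standard. Put $s=\eps^{-2}t$. The following are equivalent:
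\begin{enumerate}
\item[(i)] $\eps^3s\to0$;
\item[(ii)] $\mathcal E_\eps(t)\to0$ in probability;
\item[(iii)] $\eps(X_s-Y_s)/(U_t-V_t)\to1$ in probability;
\item[(iv)] $\PP(X_s<Y_s)\to0$.
\end{enumerate}
Furthermore, $\PP(X_s<Y_s)\to1$ if and only if $\eps^3s\to\infty$.
\end{corollary}

Section \ref{sec:micro} contains estimates for the particles that are valid on every scale. Section \ref{sec:macro} proves Theorem \ref{thm:pde}, except for \eqref{width}, and Section \ref{sec:hydro} proves Theorem \ref{thm:hydro}. The long time results are proved in Section \ref{sec:long}. Their main ingredient is a bound on the number of misplaced particles, obtained by descending through dyadic time scales. The mean \eqref{mean} is computed in the Appendix.

\section{Microscopic estimates}\label{sec:micro}

The initial law plays no role in this section. We write $(\cF_s)$ for the filtration and assume $\la\le1$. The \emph{drift} of a function of the configuration is its image under the generator. Its \emph{martingale} is the one given by Dynkin's formula. Every statement has a mirror image, obtained by reflecting space and exchanging the colors.

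\subsection{Basic relations}

Define
\[
D_s(x)=F_s(x)-G_s(x)=N_s-\#\{i:x_i(s)<x\},\qquad h_s=\max_x\min\{F_s(x),G_s(x)\}.
\]
Since $F_s$ is nonincreasing and $G_s$ is nondecreasing, $h_s$ lies between $F_s(x)$ and $G_s(x)$ for every $x$. Therefore
\begin{equation}\label{h}
|F_s-h_s|\le|D_s|,\qquad |G_s-h_s|\le|D_s|,\qquad 0\le F_s-D_s^+=G_s-D_s^-\le h_s .
\end{equation}
If $D_s(x)=0$, then $h_s$ is the number of particles of each color on the wrong side of $x$.

Let $\Delta F(x)=F(x+1)+F(x-1)-2F(x)$. When both colors are present, a right mark lowers $F(x)$ by one if $F(x)>0$, and raises $G(x)$ by one otherwise. Left marks act symmetrically. The drifts of $F(x)$ and $G(x)$ are thus
\begin{equation}\label{drift}
\tfrac12\Delta F(x)+\la\beta(x)\quad\text{and}\quad\tfrac12\Delta G(x)+\la\beta(x),\qquad
\beta=1-\one_{F>0}-\one_{G>0}.
\end{equation}

Fix a time $s$ and an $\cF_s$-measurable site $q$. Let $\cN(L)$ be the number of particles in $[q-L,q+L]$ at time $s$. Let $\cV(L)$ be the number that visit this interval during $[s,s+L^2]$. Given $\cF_s$, the latter is a sum of independent indicators. By Kolmogorov's inequality, a particle at distance $y>2L$ from $q$ is counted with probability at most $4L^2/y^2$. Hence
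\begin{equation}\label{visit}
\E[\cV(L)\mid\cF_s]\le\sum_{j\ge1}4^{2-j}\cN(2^jL).
\end{equation}

\begin{lemma}\label{lem:contract}
Let $A_s,A'_s$ be two colorings with $|A_s|=|A'_s|$, driven by the same walks and marks. Then $|A_s\setminus A'_s|$ is nonincreasing.
\end{lemma}

\begin{proof}
A right mark removes the largest element $i$ of $A$ and the largest element $i'$ of $A'$, for the same total order. If $i=i'$, the set $A\setminus A'$ does not change. If $i$ is larger, it belongs to $A\setminus A'$. That set then loses $i$ and gains at most $i'$. If $i'$ is larger, it is not in $A$, and $A\setminus A'$ gains nothing. For a left mark apply this argument to the complements.
\end{proof}

\subsection{Limit points}

Let $P_t$ be the Brownian semigroup and let $\cL=\partial_t-\frac12\partial_r^2$. We call \emph{caloric} the solutions of $\cL f=0$.

\begin{definition}
A function is \emph{admissible} if it has the form $f(\cdot,t)=P_tf_0+\int_0^tP_{t-t'}\psi(\cdot,t')\,dt'$, with $f_0$ of polynomial growth and $\psi$ bounded and measurable. Given $d=P_td_0$ and $\gamma>0$, an admissible $f$ \emph{solves the obstacle problem} if
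\begin{equation}\label{obst}
f\ge d^+,\qquad \cL f\ge-\gamma,\qquad \cL f=-\gamma\ \text{ a.e. on }\{f>d^+\}.
\end{equation}
\end{definition}

An admissible function satisfies $\cL f=\psi$. For $t>0$ it belongs locally to the parabolic Sobolev space $W^{2,1}_p$ for every $p<\infty$, and $f$ and $f_r$ are continuous.

Let $s_0=s_0(\eps)$ be deterministic and let $q$ be an $\cF_{s_0}$-measurable site. Take scales $\ell,n\to\infty$ such that $\gamma=\la\ell^2/n$ is constant, and put
\[
\hat F(r,t)=n^{-1}F_{s_0+\ell^2t}(q+\ell r),\qquad \hat G(r,t)=n^{-1}G_{s_0+\ell^2t}(q+\ell r).
\]

\begin{proposition}\label{prop:limit}
Fix $T$. Assume that $\E\,\cN(R\ell)\le CnR$ at time $s_0$ for all $R\ge1$, and that $\hat F(0,0)$ and $\hat G(0,0)$ are tight. Assume also that, with probability tending to one, both colors are present throughout $[s_0,s_0+T\ell^2]$.

Then every sequence $\eps\to0$ has a subsequence along which, on a suitable probability space, $(\hat F,\hat G)$ converges almost surely to a pair $(f,g)$. The convergence holds in $L^1_{\rm loc}(\R)$ uniformly in $t\in[0,T]$, and locally uniformly on $\R\times(0,T]$. We have $f-g=d:=P_t(f_0-g_0)$, and $f$ solves \eqref{obst}. If $f_0,g_0$ are continuous, the convergence is locally uniform on $\R\times[0,T]$.
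\end{proposition}

\begin{proof}
Let $\cV_R$ be the number of particles that visit $[q-R\ell,q+R\ell]$ in our time interval. By \eqref{visit}, $\E\cV_R\le C_TnR$ for $R\ge1$. For $|r|\le R$, the number $n\hat F(r,t)$ exceeds $n\hat F(0,0)$ by at most $\cV_R$ plus the number of marks, whose mean is $2\gamma nT$. Summing over dyadic $R$, we see that $\sup_{r,t}\hat F(r,t)/(1+r^2)$ is tight. The same is true of $\hat G$.

Let $\chi\in C_c^\infty(\R)$ be supported in $(-R,R)$, and write $\langle\cdot,\cdot\rangle$ for the scalar product in $L^2(\R)$. By \eqref{drift}, as long as both colors are present,
\begin{equation}\label{dynkin}
\langle\hat F(\cdot,t),\chi\rangle=\langle\hat F(\cdot,0),\chi\rangle+\int_0^t\Big(\tfrac12\langle\hat F,\Delta_\ell\chi\rangle+\gamma\langle\hat\beta,\chi\rangle\Big)dt'+\cM_t .
\end{equation}
Here $\Delta_\ell\chi$ is the second difference quotient with step $1/\ell$, and $\hat\beta=1-\one_{\hat F>0}-\one_{\hat G>0}$. The walks produce jumps of size $O(1/(n\ell))$ at rate at most $\ell^2\cV_R$. The marks produce jumps of size $O(1/n)$ at rate $2\gamma n$. Thus $\E\sup_t\cM_t^2=O(1/n)$. The same identity holds for $\hat G$, with the same $\hat\beta$.

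The monotone functions bounded by a fixed multiple of $1+r^2$ form a compact subset of $L^1_{\rm loc}$, whose topology is generated by countably many test functions. So \eqref{dynkin} shows that $(\hat F,\hat G)$ is tight as an $L^1_{\rm loc}$-valued process, with continuous limit points. Also $\hat\beta$ lies in the unit ball of $L^\infty$, which is weak$^*$ compact and metrizable. Skorokhod's representation gives an almost surely convergent subsequence $(\hat F,\hat G,\hat\beta)\to(f,g,\beta)$.

In the limit $\cL f=\cL g=\gamma\beta$, with $|\beta|\le1$. By the growth bound and uniqueness for the heat equation, $f$ and $g$ are admissible and $f-g=d$. They are continuous for $t>0$, and up to $t=0$ if the data are continuous. Monotonicity in $r$ then makes the convergence locally uniform. Finally $f,g\ge0$ gives $f\ge d^+$. On each compact subset of $\{f>d^+\}=\{f>0,\ g>0\}$ we eventually have $\hat\beta=-1$, which gives the last condition in \eqref{obst}.
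\end{proof}

\subsection{The rightmost particle}

The next lemma turns a bound on the number of $a$-particles beyond a site into a bound on the position of the last one. It loses no logarithmic factor, which will allow $n$ to diverge arbitrarily slowly.

\begin{lemma}\label{lem:edge}
There is an absolute constant $C$ with the following property. Let $K\ge C$, $\tau=K/\la$ and $s_0<s_1$, and let $x$ be an $\cF_{s_0}$-measurable site. Let $E$ be the event that $F_s(x)\le K$ and $G_s(x)>0$ for all $s\in[s_0,s_1]$. Then
\[
\PP\big(E,\ X_s\ge x+25\sqrt\tau\ \text{ for some }s\in[s_0+13\tau,s_1]\big)\le C\la(s_1-s_0)K^{-4/3}.
\]
If $F_{s_0}(x)=0$ almost surely, the delay $13\tau$ can be omitted.
\end{lemma}

\begin{proof}
Take $k\ge1$, $B>0$ and a site $y\ge x$. Put $\tau_k=k/\la$, $\omega=1/(4\sqrt{\tau_k})$ and
\[
\chi(z)=\min\big\{B,\ \cosh\big(\omega(z-y)^+\big)-1\big\},\qquad W_s=\sum_{i\in A_s}\chi(x_i(s)).
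\]
On $\Z$ we have $\frac12\Delta\chi\le\omega^2(\chi+1)\one_{z\ge y}$. Suppose that
\begin{equation}\label{cond}
F_s(y)\le k\quad\text{and}\quad G_s(x)>0 .
\end{equation}
Then a left mark does not change $W$, and a right mark lowers it by $\chi(X)\ge W/k$. The drift of $W$ is therefore at most
\begin{equation}\label{lyap}
\omega^2(W+k)-\frac W{\tau_k}\le\frac{k/8-W}{2\tau_k}.
\end{equation}
In each use of this bound we start at a deterministic time $s'$ and stop at the first time $\sigma\ge s'$ at which \eqref{cond} fails.

\emph{Halving the number of particles.} Take $B=1$ and $y'=y+\lceil6\sqrt{\tau_k}\rceil$, so that $F(y')\le W$. The function $\chi$ has Lipschitz constant $\sqrt3\,\omega$. Hence the predictable quadratic variation of the stopped martingale of $W$ grows at rate at most $3k\omega^2+\la\le2\la$. By Doob's inequality, this martingale stays in $[-k/8,k/8]$ up to time $s_1$, except with probability $C\la(s_1-s_0)k^{-2}$. If it does, and if $\sigma>s_1$, Gronwall's lemma and \eqref{lyap} give
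\[
F_s(y')\le W_s\le\tfrac38k+W_{s'}\,e^{-(s-s')/(2\tau_k)}\le\tfrac12k\qquad\text{for }s\in[s'+6\tau_k,s_1].
\]
Start with $(k,y,s')=(K,x,s_0)$ and repeat this step until $k\le K^{2/3}$ for the first time. The shifts add up to at most $24\sqrt\tau$ and the delays to at most $12\tau$. The exceptional probabilities add up to at most $C\la(s_1-s_0)K^{-4/3}$.

\emph{Removing the last particles.} Let $(k,y,s')$ be the final values and take $B=\cosh(\omega\sqrt\tau)-1$, so that $B\ge\cosh(K^{1/6}/4)-1$. At time $s''=s'+\tau$, \eqref{lyap} gives
\[
\E[W_{s''};\ \sigma>s'']\le k+kB\,e^{-K^{1/3}/2}.
\]
From then until $\sigma$ the drift is at most $\la/16$. The maximal inequality for nonnegative supermartingales yields
\[
\PP\Big(\sigma>s_1,\ \sup_{[s'',s_1]}W\ge B\Big)\le\frac{k+\la(s_1-s_0)}B+k\,e^{-K^{1/3}/2}.
\]
We may assume $\la(s_1-s_0)\ge K$, since otherwise the statement is empty. The right side is then within the asserted bound. As $W<B$ implies $X<y+\sqrt\tau$, the first claim follows.

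If $F_{s_0}(x)=0$, every step can start at time $s_0$ with $W=0$. No delay is needed, and the last bound becomes $\la(s_1-s_0)/B$.
\end{proof}

\section{Macroscopic inequalities}\label{sec:macro}

In this section we prove Theorem \ref{thm:pde}, apart from \eqref{width}. We use the standard linear parabolic theory: maximum principles, local boundedness of subsolutions, and $L^p$ and Schauder estimates. See \cite{Lie}.

\subsection{The obstacle problem}

\begin{lemma}\label{lem:comp}
Let $f,\bar f$ be admissible, with $f_0\le\bar f_0$ and $\cL f\le\cL\bar f$ a.e. on $\{f>\bar f\}$. Then $f\le\bar f$. In particular \eqref{obst} has at most one solution with given $f_0$ and $d$.
\end{lemma}

\begin{proof}
The function $(f-\bar f)^+$ is continuous, and subcaloric where it is positive. It is therefore subcaloric. It is bounded by $Ct$, so it vanishes. For two solutions of \eqref{obst}, on $\{f>\bar f\}$ we have $f>d^+$, and hence $\cL f=-\gamma\le\cL\bar f$.
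\end{proof}

Now take $\gamma=\kappa$ and
\[
f_0(r)=u_0([r,\infty)),\qquad g_0(r)=v_0((-\infty,r)),\qquad d=P_t(f_0-g_0).
\]
Then $-d_r=w:=P_t(u_0+v_0)>0$, and $d(\cdot,t)$ decreases from $m_a$ to $-m_b$. Its zero $\zeta_t$ is a smooth function of $t>0$. In the rest of this section $f$ denotes the solution of \eqref{obst} constructed next. It will turn out to be the function $f$ of Section \ref{sec:model}.

\begin{lemma}\label{lem:exist}
Problem \eqref{obst} has a solution $f$ with these data. Put $g=f-d$, $u=-f_r$ and $v=g_r$. There are functions $V_t<\zeta_t<U_t$, locally bounded on $(0,\infty)$, such that
\begin{equation}\label{eqf}
\{f>0\}=\{u>0\}=\{r<U_t\},\quad \{g>0\}=\{v>0\}=\{r>V_t\},\quad \cL f=-\kappa\one_{V_t<r<U_t}.
\end{equation}
For standard data, $(U_t,V_t)\to(U_0,V_0)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $\vartheta(z)=\min\{1,z^+/\delta\}$. Picard iteration gives an admissible solution of
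\[
\cL f^\delta=\kappa\big[1-\vartheta(f^\delta)-\vartheta(f^\delta-d)\big],\qquad f^\delta(\cdot,0)=f_0 .
\]
The right side is nonnegative where $f^\delta<0$ or $f^\delta<d$, so Lemma \ref{lem:comp} gives $f^\delta\ge d^+$. Let $c>0$. Where $f^\delta(r+c,t)>f^\delta(r,t)$, the same inequality holds for $f^\delta-d$, because $d$ is decreasing. Lemma \ref{lem:comp} thus shows that $f^\delta$ is nonincreasing in $r$. By symmetry $f^\delta-d$ is nondecreasing.

The right sides are bounded by $\kappa$. Along a sequence $\delta\to0$ they converge weak$^*$, and $f^\delta$ converges locally uniformly to a solution $f$ of \eqref{obst}, with $u,v\ge0$. Sobolev derivatives vanish a.e. on a level set, so $\cL f=\cL g=0$ a.e. on $\{f=0\}\cup\{g=0\}$. Define $U_t$ and $V_t$ as the endpoints of the positivity sets of $f(\cdot,t)$ and $g(\cdot,t)$. This gives the equation in \eqref{eqf}.

The function $f(\cdot,t)$ is $C^1$ and lies above $d^+$, which has a convex corner at $\zeta_t$. Hence $f(\zeta_t,t)=g(\zeta_t,t)>0$, that is, $V_t<\zeta_t<U_t$.

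To bound $U$ we use the usual quadratic barrier for obstacle problems. Suppose that $g>0$ and $f\le\kappa L^2/2$ on $[r_0-L,r_0+L]\times[t_0-L^2,t_0]$. The function $\frac\kappa2[(r-r_0)^2+t_0-t]$ is mapped by $\cL$ to $-\kappa$, and it dominates $f$ on the parabolic boundary. Its difference with $f$ is caloric where $f$ exceeds it. So it dominates $f$ inside, and $f(r_0,t_0)=0$.

Since $f\le P_tf_0$, this applies for large $r_0$, locally uniformly in $t_0>0$. For standard data it also applies to any fixed $r_0>U_0$, with $L^2=t_0/2$ and $t_0$ small. Indeed, on that rectangle $P_tf_0$ is exponentially small in $1/t_0$ and $g\ge-d>0$. Thus $\limsup_{t\downarrow0}U_t\le U_0$, while $\liminf_{t\downarrow0}U_t\ge U_0$ by continuity of $f$. The curve $V$ is treated symmetrically.

Finally, $u=w>0$ for $r\le V_t$. In $\{V_t<r<U_t\}$ the function $u\ge0$ is caloric. If it vanished at a point, the strong maximum principle would make it vanish on the whole segment $(V_t,U_t)\times\{t\}$. This contradicts $f(\zeta_t,t)>0=f(U_t,t)$. The same argument applies to $v$.
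\end{proof}

\subsection{The boundaries are Lipschitz}

The open set $\Omega=\{g>0\}$ contains $\{r\ge\zeta_t\}$. On it,
\begin{equation}\label{one}
\cL f=-\kappa\one_{f>0}.
\end{equation}
The positive part of the difference of two nonnegative solutions of \eqref{one} is subcaloric. We shall compare $f$ with its translates, first at one well chosen time and then at all later times.

\begin{lemma}\label{lem:lip}
The curve $U$ is locally Lipschitz on $(0,\infty)$. For $t$ in a compact subset of $(0,\infty)$ there is a constant $L$ such that $|f_t|\le Lu$ for $\zeta_t<r<U_t$.
\end{lemma}

\begin{proof}
Fix $0<t_1<t_2<T$. It suffices to prove the bounds on $[t_2,T]$.

\emph{Step 1: a time at which a parabola touches the boundary.} Let $\bar U$ be the upper semicontinuous envelope of $U$. For large $\Lambda$, the function $\bar U_t-\Lambda(t-\frac{t_1+t_2}2)^2$ attains its maximum over $[t_1,t_2]$ at an interior point $t_0$. So there is a quadratic polynomial $\Gamma$ with $U\le\Gamma$ on $[t_1,t_2]$ and $\Gamma(t_0)=\bar U_{t_0}=:r_0$. Note that $r_0>\zeta_{t_0}$. Let $K$ bound $|\Gamma'|$ on $[t_1,t_2]$.

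For small $\tau>0$, the function $e_\tau=|f(r,t+\tau)-f(r,t)|/\tau$ is subcaloric in a fixed neighborhood of $(r_0,t_0)$. It is bounded in $L^2$ there, uniformly in $\tau$. Hence it is bounded by a constant $C_1$ in a smaller neighborhood. It vanishes where $y:=\Gamma(t)+K\tau-r\le0$.

For small $\delta$ we compare $e_\tau$, on $\{0<y<\delta,\ |t-t_0|<\delta\}$, with
\[
\psi=C_3(1-e^{-cy})+C_2(t-t_0)^2,\qquad c=2K+2,\quad C_2=C_1/\delta^2 .
\]
We have $\cL\psi\ge C_3c\,e^{-c\delta}-2C_2\delta$. For large $C_3$ this is nonnegative and $\psi\ge e_\tau$ on the parabolic boundary. Consequently, near $(r_0,t_0)$,
\begin{equation}\label{quot}
|f(r,t+\tau)-f(r,t)|\le C\tau\big[(\Gamma(t)+K\tau-r)^++(t-t_0)^2\big].
\end{equation}

\emph{Step 2: linear growth of $u$ at that time.} By \eqref{quot}, there is a square $\{|r-r_0|\le\eta,\ |t-t_0|\le\eta\}\subset\{r>\zeta_t\}$ in which $|f_t|\le\kappa/2$ wherever $f>0$. At these points $f_{rr}=2(f_t+\kappa)\ge\kappa$. Choose $t_j\to t_0$ with $U_{t_j}\to r_0$. Since $f=f_r=0$ on $U$, we get
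\[
u(r,t_j)\ge\kappa(U_{t_j}-r)^+\qquad\text{for }r\ge r_0-\eta .
\]
Passing to the limit gives
\begin{equation}\label{hopf}
U_{t_0}=r_0,\qquad u(r,t_0)\ge\kappa(r_0-r)^+\quad\text{for }r\ge r_0-\eta .
\end{equation}

\emph{Step 3: comparison of translates.} We claim that, for large $L$ and then for all small $\tau$,
\begin{equation}\label{trans}
f(r+L\tau,t)\le f(r,t+\tau)\le f(r-L\tau,t)\qquad\text{for }r\ge\zeta_t,\ t_0\le t\le T .
\end{equation}
First let $t=t_0$ and $r\ge r_0-\eta/2$, and take $L\ge2K$. By \eqref{hopf},
\[
f(r-L\tau,t_0)-f(r,t_0)\ge\tfrac12\kappa L\tau\,(r_0+K\tau-r)^+ .
\]
With \eqref{quot}, this gives the second inequality for large $L$. The first is trivial if $r+L\tau\ge r_0$. Otherwise $r_0-r\ge L\tau\ge K\tau$, and
\[
f(r,t_0)-f(r+L\tau,t_0)\ge\tfrac12\kappa L\tau(r_0-r)\ge\tfrac14\kappa L\tau(r_0+K\tau-r).
\]
Again \eqref{quot} applies.

The rest of the parabolic boundary consists of the segment $[\zeta_{t_0},r_0-\eta/2]\times\{t_0\}$ and the arc $\{(\zeta_t,t):t_0\le t\le T\}$. Near this compact set $f$ is smooth and $u$ is bounded below by a positive constant. So \eqref{trans} holds there for large $L$ and small $\tau$. For small $\tau$ the three functions in \eqref{trans} solve \eqref{one} in $\{r>\zeta_t,\ t_0<t\le T\}$, and they vanish for large $r$. The maximum principle proves the claim.

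It follows that $|U_{t+\tau}-U_t|\le L\tau$. Dividing \eqref{trans} by $\tau$, after subtracting $f(r,t)$, gives $|f_t|\le Lu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pde}}

\emph{Smoothness.} We use the bootstrap of Schaeffer \cite{Sch}. By Lemma \ref{lem:lip}, the function $p(y,t)=f_t(U_t+y,t)$, defined for small $y<0$, extends continuously by zero to $y=0$. It solves
\[
p_t=\tfrac12p_{yy}+\dot U_t\,p_y ,
\]
with a locally bounded coefficient. By the $L^p$ theory for the Dirichlet problem, $p_y$ is H\"older continuous up to $y=0$. Moreover $u_r=-2(\kappa+f_t)$ tends to $-2\kappa$ at $U$.

The level curves $\{f=c\}$ move with velocity $f_t/u$, and they converge locally uniformly to $U$ as $c\downarrow0$. Therefore
\[
\dot U_t=-p_y(0,t)/(2\kappa),
\]
so $\dot U$ is H\"older continuous. If $\dot U\in C^{\iota/2}$ for a noninteger $\iota>0$, Schauder theory gives $p\in C^{2+\iota,1+\iota/2}$ up to $y=0$. Then $\dot U\in C^{(1+\iota)/2}$. By induction $U\in C^\infty$, and by symmetry $V\in C^\infty$.

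\emph{Existence.} Differentiating \eqref{eqf} gives
\begin{equation}\label{dist}
\cL u=\kappa\delta_{V_t}-\kappa\delta_{U_t}=-\cL v .
\end{equation}
The boundary conditions were checked above. The masses are $m_a$ and $m_b$, because $f=d$ for $r\le V_t$ and $g=-d$ for $r\ge U_t$. The initial data are attained, because $|f-P_tf_0|=|g-P_tg_0|\le\kappa t$.

\emph{Uniqueness.} For any classical solution, integration by parts gives \eqref{dist} on $\R\times(0,T)$. The masses are locally bounded, so $u$ and $v$ are given by Duhamel's formula. It follows that $f=\int_r^\infty u$ is admissible, that $\cL f=-\kappa\one_{V_t<r<U_t}$, and that $f-d=\int_{-\infty}^rv$. Hence $f\ge d^+$, and $f>d^+$ is possible only for $V_t<r<U_t$. So $f$ solves \eqref{obst}. By Lemma \ref{lem:comp} it is unique, and it determines $u,v,U,V$.

The limit \eqref{width} is proved in Subsection \ref{sub:end}.\qed

\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}

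The process $N_s$ jumps by $\pm1$ at rate $\la$ each, with the jumps out of $\{0,\dots,M\}$ suppressed. Hence $\eps N_{\eps^{-2}t}\to m_a$ in probability, uniformly on $[0,T]$. Proposition \ref{prop:limit} therefore applies with $s_0=q=0$, $\ell=n=\eps^{-1}$ and $\gamma=\kappa$. By Lemma \ref{lem:comp}, the only limit point is the pair $(f,g)$ of Section \ref{sec:macro}. Monotonicity and convergence of the masses make the convergence uniform in $r\in\R$. Thus $\sup_{[t_0,T]}\mathcal E_\eps\to0$.

Fix $\eta>0$. The function $f(U_t-\eta,t)$ is continuous and positive on $[t_0,T]$. So, with probability tending to one, $\eps X_{\eps^{-2}t}\ge U_t-\eta$ on this interval.

For the upper bound, choose $\delta\in(0,t_0)$ and cover $[t_0,T]$ by finitely many intervals $[t',t'']$, in such a way that $U$ oscillates by less than $\eta$ on $[t'-\delta,t'']$. Let $\bar r$ be the maximum of $U$ on $[t'-\delta,t'']$. On that interval $f(\bar r,t)=0<g(\bar r,t)$.

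Apply Lemma \ref{lem:edge} there with $x=\lceil\bar r/\eps\rceil$ and $K=\kappa\eta'/\eps$, where $13\eta'\le\delta$ and $25\sqrt{\eta'}<\eta$. The event $E$ has probability tending to one, and the bound in the lemma is $O(\eps^{1/3})$. Hence $\eps X_{\eps^{-2}t}\le U_t+2\eta$ on $[t',t'']$ with probability tending to one. The argument for $Y$ is symmetric.

For standard data, $f,g,U,V$ are continuous up to $t=0$. On an interval $[0,t'']$ we have $\bar r\ge U_0$, so $F_0(x)=0$ and Lemma \ref{lem:edge} applies without delay. The proof is otherwise the same.\qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

We now write $\bar s$ for the time of observation. Thus $\la\bar s/M\to\infty$ and $\la\bar s/M^2\to\theta$. Put $s_*=\bar s-9M/\la$, so that $s_*/\bar s\to1$.

\subsection{Conditioning on the number of $a$-particles}

\textbf{The setup.} At time $s_*$ the positions have the same law as in the original process. Exactly $k=k(\eps)$ particles have color $a$, where $k$ is deterministic and $k/M\to\alpha\in(0,1)$. These particles may be chosen in any way that is independent of the later increments of the walks and of the later marks. Put
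\[
\rho=\frac{M\,I(\alpha)}{\sqrt{\bar s}},\qquad n=\frac{\rho^2}\la .
\]
Then $\rho\to0$, $n/M\to0$ and $n\to I(\alpha)^2/\theta\in[0,\infty]$. Constants may depend on $\alpha$.

\begin{proposition}\label{prop:long}
In this setup $h_{\bar s}/M\to0$ in probability, and the following hold.
\begin{enumerate}
\item[(a)] If $n\to\infty$, then $2\la(X_{\bar s}-Y_{\bar s})/\rho\to1$ in probability.
\item[(b)] If $n\to\mu^2\in(0,\infty)$, then the limit law $\nu_\mu$ of Proposition \ref{prop:interface} exists, and the law of $\sqrt\la(X_{\bar s}-Y_{\bar s})$ converges to it.
\item[(c)] If $n\to0$, then $\rho(Y_{\bar s}-X_{\bar s})$ converges in law to an exponential variable of mean one.
\end{enumerate}
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:long}]
In law, $N$ is the image of a walk on $\Z$ under the $1$-Lipschitz map that folds $\Z$ onto $\{0,\dots,M\}$ with period $2(M+1)$. This gives the stated limit law for $N_{s_*}/M$. We use the central limit theorem if $\theta<\infty$, and convergence to equilibrium on the cycle if $\theta=\infty$.

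Let $\pi_j$ be the law of $N_{s_*}$ when $N_0=j$. By the same representation, the total variation distance between $\pi_j$ and $\pi_{j'}$ is at most $C|j-j'|/\sqrt{\la s_*}$. Given the initial configuration and the walks, $N_{s_*}$ has law $\pi_{N_0}$. For $j'=\lfloor\E N_0\rfloor$ we have $\E|N_0-j'|=O(\sqrt M)=o(\sqrt{\la s_*})$. A maximal coupling therefore gives a variable $N'$, independent of the positions, with $\PP(N'\ne N_{s_*})\to0$.

On the event $N'\ne N_{s_*}$, recolor the particles at time $s_*$ so that $N'$ of them have color $a$. The new process equals the old one with probability tending to one. Conditionally on $N'=k$ it is as in the setup.

The limit of $N'/M$ lies in $(0,1)$ almost surely, and Proposition \ref{prop:long} holds along every sequence $k(\eps)$ as in the setup. We may thus integrate its conclusions over $N'$, by Skorokhod's representation and dominated convergence. Since $N_{\bar s}-N'$ is of order $\sqrt M$, we have $\rho_{\bar s}/\rho\to1$. This proves (a)--(c).

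Finally, the empirical distribution function of the $x_i(\bar s)/\sqrt{\bar s}$ converges uniformly to $\Phi$ in probability. Together with $h_{\bar s}/M\to0$ and \eqref{h}, this gives \eqref{profile}.
\end{proof}

We work in the setup until the end of Subsection \ref{sub:memory}.

\subsection{The particles near the interface}

Let $z_j(s)$ be the position of the particle of rank $N_s+j$ from the left, with the rank truncated to $[1,M]$. Let $c_j(s)=\frac12(z_j(s)+z_{j+1}(s))$. In $\cN(L)$ and $\cV(L)$ we now take $q=z_0(s)$.

\begin{lemma}\label{lem:local}
The following hold for small $\eps$, uniformly over deterministic times $s\in[s_*,\bar s]$.
\begin{enumerate}
\item[(i)] For all $p\ge1$ and $L>0$, the $L^p$ norms of $\cN(L)$ and $\cV(L)$ are at most $C_p(1+\rho L)$.
\item[(ii)] The gaps $\rho(z_{j+1}-z_j)$, $j\in\Z$, converge in law to independent exponential variables of mean one. If $|j|\to\infty$ and $j=o(M)$, then $\rho(z_j-z_0)/j\to1$ in probability.
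\item[(iii)] For fixed $j$, the variables $\rho^{-2}\sum_i(x_i(s)-c_j)^{-2}$ are tight as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positions are independent with a common law $p_s$, and they are independent of $N_s$. Since $x_1(0)/\sqrt s\to0$ in probability, the local central limit theorem gives
\begin{equation}\label{lclt}
\sup_x\big|\sqrt s\,p_s(x)-\Phi'(x/\sqrt s)\big|\to0 .
\end{equation}
Write the positions as the images of independent uniform variables under the quantile function of $p_s$. If two positions differ by at most $L$, the uniform variables differ by at most $l=C\rho(L+1)/M$.

Uniform spacings are exchangeable. So the number of uniform variables within distance $l$ on one side of a given order statistic is dominated by a binomial variable with parameters $M$ and $\min\{l,1\}$. This proves (i) for $\cN$. The bound for $\cV$ follows from \eqref{visit}, because a sum of independent indicators with mean $e$ has $p$-th moment at most $C_p(1+e)^p$.

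The uniform order statistics can be written as $\Sigma_i/\Sigma_{M+1}$, where $\Sigma$ is a random walk with exponential steps of mean one. Since $N_s/M\to\alpha$, we have $z_j/\sqrt s\to\Phi^{-1}(\alpha)$ for $j=o(M)$. Then \eqref{lclt} gives
\[
\rho(z_j-z_0)=(1+o(1))\,(\Sigma_{N_s+j}-\Sigma_{N_s})+O(\rho)
\]
in probability, which proves (ii).

For (iii), take $R\ge1$ so large that $|c_j-z_0|\le R/(2\rho)$ with high probability. The number of particles within distance $R/\rho$ of $z_0$ is tight, and each is at distance at least $(z_{j+1}-z_j)/2$ from $c_j$. The other particles contribute at most $4\rho^{-2}\sum(x_i-z_0)^{-2}$. This sum has bounded mean, by (i) and a dyadic decomposition.
\end{proof}

\subsection{The number of misplaced particles}

\begin{lemma}\label{lem:h}
For every $p\ge1$ there is $C_p$ such that, for small $\eps$, all $s\in[\bar s-M/\la,\bar s]$ and all $K\ge100$,
\[
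\PP(h_s>K/8)\le C_p\Big(\frac{1+n}K\Big)^p .
\]
\end{lemma}

\begin{proof}
We claim that, whenever $[s,s+K/\la]\subset[s_*,\bar s]$,
\begin{equation}\label{step}
\PP\big(h_s\le K/4,\ h_{s+K/\la}>K/8\big)\le C_p\Big(\frac{1+n}K\Big)^p .
\end{equation}
Put $\delta=1/100$, $q=z_0(s)$, $L=\lceil\sqrt{K/\la}\rceil$ and $J=[q-L,q+L]$. Define
\[
\chi(x)=L^{-2}(L-|x-q|)^+,\qquad W=\sum_{x\in\Z}\chi(x)F(x).
\]
The weights $\chi(x)$ sum to one. Let $\cM$ be the martingale of $W$, started at time $s$ and stopped when $J$ first contains more than $\delta K$ particles. Its jumps are at most one. Its predictable quadratic variation grows at rate at most $\delta K/L^2+2\la\le3\la$.

Consider the event that, throughout $[s,s+K/\la]$,
\begin{equation}\label{good}
\cV(L)\le\delta K,\qquad |N-N_s|\le\delta K,\qquad |\cM|\le\delta K .
\end{equation}
We have $1+\rho L\le C\sqrt{(1+n)K}$. Use Lemma \ref{lem:local}(i) for the first condition and Burkholder's inequality for the other two, with moments of order $2p$. They show that \eqref{good} fails with probability at most the right side of \eqref{step}.

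Assume \eqref{good}, and let $N^-$ be the number of particles that stay to the left of $J$ throughout the time interval. Then $N_s\in[N^-,N^-+\delta K]$. At all times of the interval, the number of particles to the left of any $x\in J$ lies in this same range. Hence $|D|\le2\delta K$ on $J$, and \eqref{h} gives
\[
|W-h|\le2\delta K .
\]
If $W>4\delta K$, then $h>2\delta K$, so $F$ and $G$ are positive on $J$ by \eqref{h}. The marks then contribute $-\la$ to the drift of $W$. The walks contribute
\[
\frac12\sum_{i\in A}\big(\chi(x_i+1)-\chi(x_i)\big)\le\frac{\delta K}{2L^2}\le\frac\la2 .
\]
So the drift of $W$ is at most $-\la/2$ whenever $W>4\delta K$.

Suppose that $h_s\le K/4$. If $W$ stayed above $4\delta K$, its final value would be at most $K/4+3\delta K-K/2<0$, which is impossible. So $W\le4\delta K$ at some time. Each later excursion above this level starts at most at $4\delta K+1$ and rises by at most $2\delta K$. Thus $h_{s+K/\la}\le8\delta K+1\le K/8$, which proves \eqref{step}.

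Now put $K_j=2^jK$ and $s_j=s-(K_j-K)/\la$, so that $s_j=s_{j+1}+K_j/\la$. Since $h\le M/2$, we may assume $K<4M$. Let $j_*$ be the first index with $K_{j_*}\ge4M$. Then $h_{s_{j_*}}\le K_{j_*}/8$ and $s_{j_*}\ge s-8M/\la\ge s_*$. If $h_s>K/8$, there is therefore $j<j_*$ with $h_{s_{j+1}}\le K_j/4$ and $h_{s_j}>K_j/8$. Summing \eqref{step} over $j$ proves the lemma.
\end{proof}

Since $(1+n)/M\to0$, the lemma gives $h_{\bar s}/M\to0$.

\subsection{Proof of Proposition \ref{prop:long}(a)}

Let $\ell=\rho/\la$, so that $\rho\ell=\la\ell^2=n$ and $\ell\to\infty$. Fix $T$ and put $s_0=\bar s-T\ell^2$ and $q=z_0(s_0)$. For small $\eps$ we have $s_0\ge\bar s-M/\la$, because $n=o(M)$.

By Lemma \ref{lem:local}(ii), $\hat F(r,0)-\hat G(r,0)\to-r$ in probability. Lemmas \ref{lem:local}(i) and \ref{lem:h}, with \eqref{h}, give the bounds required in Proposition \ref{prop:limit}. Both colors are present because $N/M\to\alpha$ uniformly on $[s_*,\bar s]$. So every limit point $f$ solves \eqref{obst} with $\gamma=1$ and $d=-r$. By Lemma \ref{lem:h}, for large $H$,
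\begin{equation}\label{start}
d^+\le f_0\le d^++H
\end{equation}
with probability at least $1-C/H$, where $C$ does not depend on $T$.

For $c>0$ define
\[
\psi_c(r)=\frac{(c-r)^2}{4c}\quad\text{for }|r|\le c,\qquad \psi_c(r)=(-r)^+\quad\text{for }|r|\ge c .
\]
This function is $C^1$, with $\frac12\psi_c''=\frac1{4c}\one_{|r|<c}$ and $0\le\psi_c-d^+\le c/4$. Take $0<c_-<1/4<c_+$ and set
\[
\bar f=\psi_{c_+}+\Big(H-\big(1-\tfrac1{4c_+}\big)t\Big)^+,\qquad
\underline f=\psi_{c_-}-\Big(\tfrac{c_-}4-\big(\tfrac1{4c_-}-1\big)t\Big)^+ .
\]
We have $\bar f\ge d^+$ and $\cL\bar f\ge-1$. Where $\underline f>d^+$ we have $|r|<c_-$, and so $\cL\underline f\le-1$. On the event \eqref{start}, Lemma \ref{lem:comp} therefore gives $\underline f\le f\le\bar f$. Choose $T$ so large, in terms of $H$ and $c_\pm$, that this reads
\[
\psi_{c_-}\le f(\cdot,t)\le\psi_{c_+}\qquad\text{for }T-1\le t\le T .
\]

In particular $f(r,T)>0$ for $r<c_-$, which bounds $X_{\bar s}$ from below. Also $f(c_+,t)=0$ and $g(c_+,t)=c_+$ for $T-1\le t\le T$. We can thus apply Lemma \ref{lem:edge} on $[\bar s-\ell^2,\bar s]$, with $x=\lceil q+c_+\ell\rceil$ and $K=\eta n$, where $0<\eta<1/13$. Here $\tau=\eta\ell^2$, and the bound in the lemma is $O(n^{-1/3})$. We obtain
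\[
\liminf_{\eps\to0}\ \PP\Big(c_--\eta\le\frac{X_{\bar s}-q}\ell\le c_++26\sqrt\eta\Big)\ge1-\frac CH .
\]
Since $\psi_c(r)+r=\psi_c(-r)$, the same holds for $(q-Y_{\bar s})/\ell$. Add the two estimates, and then let $\eta\to0$, $c_\pm\to1/4$ and $H\to\infty$. This gives $(X_{\bar s}-Y_{\bar s})/\ell\to1/2$.\qed

\subsection{Loss of memory, and proof of (b) and (c)}\label{sub:memory}

Assume now that $n$ is bounded. Fix $T$ and put $s_0=\bar s-T/\la$. Let $A'$ be the coloring that at time $s_0$ gives color $a$ to the $N_{s_0}$ leftmost particles, and then follows the same walks and marks as $A$. Quantities that refer to it carry a prime.

With probability tending to one $z_0(s_0)<z_1(s_0)$, and then $|A_{s_0}\setminus A'_{s_0}|=h_{s_0}$. On this event Lemma \ref{lem:contract} gives
\begin{equation}\label{hprime}
h'_s\le h_s+h_{s_0}\qquad\text{for }s\ge s_0 .
\end{equation}

\begin{lemma}\label{lem:couple}
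The quantity $\delta(T)=\limsup_{\eps\to0}\PP(A_{\bar s}\ne A'_{\bar s})$ tends to zero as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $K$ be a positive integer. Call a time $s=s_0+j/\la$, with $0\le j<\lfloor T\rfloor$, \emph{good} if
\[
h_s\le K,\qquad h'_s\le K,\qquad N_s\ge K,\qquad \sum_i\big(x_i(s)-c_0(s)\big)^{-2}\le K\la .
\]
By Lemmas \ref{lem:local}(iii) and \ref{lem:h} and by \eqref{hprime}, each of these times is good with probability at least $1-\eta_K-o(1)$. Here $\eta_K\to0$ as $K\to\infty$, and $\eta_K$ does not depend on $T$ or $j$. So at least half of the times are good, with probability at least $1-2\eta_K-o(1)$.

Condition on the past at a good time $s$, and consider the next $1/(2K\la)$ units of time. By Kolmogorov's inequality, with probability at least $1/2$ every particle stays strictly on its side of $c_0(s)$. Independently, with a probability $p_K>0$ depending only on $K$, the marks in this period are exactly $K$ right marks followed by $K$ left marks.

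Suppose that both events occur, and consider either coloring. The right marks remove all the $a$-particles to the right of $c_0(s)$, and leave exactly $K$ particles of color $b$ to its left. The left marks recolor exactly these. So $A=A'$ at the end of the period, and hence at all later times.

Applying this at the successive good times gives
\[
\delta(T)\le2\eta_K+(1-p_K/2)^{\lfloor T\rfloor/2}.
\]
Let $T\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}(c)]
Fix $T$ and an integer $R$. Given $\cF_{s_0}$, the probability that some particle reaches or crosses one of the points $c_j(s_0)$, $|j|\le R$, by time $\bar s$ is at most
\[
Tn\sum_{|j|\le R}\rho^{-2}\sum_i\big(x_i(s_0)-c_j(s_0)\big)^{-2}.
\]
This tends to zero in probability, by Lemma \ref{lem:local}(iii). Suppose that no particle does so, and that $|N_s-N_{s_0}|\le R$ up to time $\bar s$. Then $A'_s$ is always the set of particles to the left of $c_{N_s-N_{s_0}}(s_0)$. Letting $R\to\infty$, we see that $Y'_{\bar s}-X'_{\bar s}=z_1(\bar s)-z_0(\bar s)$ with probability tending to one. Lemmas \ref{lem:couple} and \ref{lem:local}(ii) complete the proof.
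\end{proof}

In the interface process, $F,G,D,h$ are defined by counting particles as before. We list its particles in increasing order as $z_j(t)$, $j\in\Z$, with the indices chosen so that $D=0$ on $(z_0(t),z_1(t)]$. This agrees with the definition for the finite system.

\begin{proof}[Proof of Proposition \ref{prop:long}(b)]
Center space at $z_0(s_0)$ and time at $s_0$. Multiply lengths by $\sqrt\la$ and times by $\la$. Give the label $j$ to the particle that starts at $z_j(s_0)$. We use Lemma \ref{lem:local}(ii), Donsker's theorem and Skorokhod's representation. They allow us to assume that each trajectory converges uniformly on $[0,T]$ to the corresponding trajectory of the interface process with density $\mu$, and that the marks are the same.

Fix $R$. By Lemma \ref{lem:local}(i) and Kolmogorov's inequality, the probability that a particle starting outside $[-R',R']$ visits $[-R,R]$ is $O(T/R')$ for large $R'$. So, with probability close to one uniformly in small $\eps$, only labels from a fixed finite set visit $[-R,R]$. Take $R$ so large that, with probability close to one, the extreme particles of the limit process stay in $(-R,R)$ up to time $T$.

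The limit positions are distinct at the times of the marks and at time $T$. By induction over the marks, the coloring $A'$ and the interface process therefore recolor the same labels when $\eps$ is small. It follows that, in law,
\begin{equation}\label{conv}
\Big(\sqrt\la\,(X'_{\bar s}-Y'_{\bar s}),\ h'_{\bar s},\ \big(\sqrt\la\,(z_j-z_0)(\bar s)\big)_j\Big)\longrightarrow
\Big(X(T)-Y(T),\ h(T),\ \big((z_j-z_0)(T)\big)_j\Big).
\end{equation}

By Lemma \ref{lem:couple}, the Prokhorov distance between the laws of $\sqrt\la(X_{\bar s}-Y_{\bar s})$ and $X(T)-Y(T)$ has upper limit at most $\delta(T)$. The first law does not depend on $T$. Hence the laws of $X(T)-Y(T)$ are Cauchy as $T\to\infty$, and their limit $\nu_\mu$ is also the limit of the first law.
\end{proof}

Every $\mu>0$ occurs for some choice of $\alpha$ and $\theta$. So the convergence in Proposition \ref{prop:interface} is now proved. Its remaining assertions are proved in the Appendix.

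\subsection{Proof of \eqref{width} and of Corollary \ref{cor}}\label{sub:end}

Let $t_j\to\infty$. By Theorem \ref{thm:hydro} we can choose $\eps_j\downarrow0$ so fast that $\eps_jt_j\to0$ and, at the times $s=\eps_j^{-2}t_j$,
\[
\frac{\eps_j(X_s-Y_s)}{U_{t_j}-V_{t_j}}\to1\quad\text{in probability.}
\]
By Theorem \ref{thm:long}(a), $\sqrt{t_j}\,\eps_j(X_s-Y_s)\to mI(m_a/m)/(2\kappa)$. This proves \eqref{width}.

For the corollary we pass to subsequences. We may assume either that $t$ is bounded, or that $t\to\infty$ and the limit $\theta$ exists. If $t$ is bounded, (ii)--(iv) follow from Theorem \ref{thm:hydro}, since $U_t>V_t$.

If $t\to\infty$ and $\theta=0$, then (iii) and (iv) follow from Theorem \ref{thm:long}(a) and \eqref{width}. Moreover
\[
0\le f-d^+=g-d^-\le(U_t-V_t)\sup_rw(r,t)\to0,
\]
and $d(z\sqrt t,t)\to m_a-m\Phi(z)$ uniformly in $z$. With \eqref{profile} this gives (ii).

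If $\theta>0$, the limit of $\eps N_s$ is not constant, so (ii) fails. If $\theta=\infty$, then $\PP(X_s<Y_s)\to1$ by Theorem \ref{thm:long}(c). If $0<\theta<\infty$, the limit $Z$ takes both signs with positive probability. Indeed $\nu_\mu((0,\infty))>0$ for every $\mu$, and the mean \eqref{mean} is negative when $\alpha$ is close to $0$ or $1$. So $\PP(X_s<Y_s)$ stays away from both $0$ and $1$. In either case (iv) fails, and therefore so does (iii).\qed

\appendix
\section{End of the proof of Proposition \ref{prop:interface}}

We work with the interface process and put $Z(t)=X(t)-Y(t)$. Two facts follow from \eqref{conv}. By Lemma \ref{lem:local}(ii), the gaps $z_{j+1}(t)-z_j(t)$ are independent exponential variables of mean $1/\mu$. By \eqref{hprime} and Lemma \ref{lem:h}, every moment of $h(t)$ is bounded uniformly in $t$.

\medskip\noindent
\textbf{Moments of $Z$.} Fix $T$ and a large $y$. Put $T_0=(T-y)^+$ and $q=z_0(T_0)$. For every $p$, the following three events hold except with probability $C_py^{-p}$, uniformly in $T$.
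\begin{enumerate}
\item During $[T_0,T]$, each particle $i$ stays within $\frac1{10}\max\{y,|x_i(T_0)-q|\}$ of $x_i(T_0)$.
\item At time $T_0$, each of $(q-y/2,q)$ and $(q,q+y/2)$ contains more than $\mu y/4$ particles. At all times in $[T_0,T]$, the numbers of left and right marks since $T_0$ differ by at most $\mu y/4$.
\item If $T_0>0$, then $h(T_0)\le y/2$, and there are at least $y/2$ marks of each kind in $[T_0,T]$.
\end{enumerate}
This follows from the two facts above and from Gaussian and Poisson tail bounds.

By the first two events, $D(q+y)<0<D(q-y)$ throughout $[T_0,T]$. Hence $Y<q+y$ and $X\ge q-y$ during this time. In particular no particle acquires color $a$ to the right of $q+y$. By the first event, a particle that is once to the right of $q+cy$, with $c\ge1.1$, is to the right of $q+0.8cy$ throughout $[T_0,T]$.

Suppose that $X(T)>q+2y$. The particle at $X(T)$ is then always to the right of $q+1.6y$, and so it has color $a$ throughout. Thus every right mark in $[T_0,T]$ recolors a particle to the right of $q+1.6y$. Such a particle always lies to the right of $q+y$. It therefore had color $a$ at time $T_0$ and is recolored only once.

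Hence, at time $T_0$, the number $F(q+y)$ is strictly larger than the number of right marks in $[T_0,T]$. But $F(q+y)\le h(T_0)$, because $D(q+y)<0$. This contradicts the third event if $T_0>0$, and it contradicts $h(0)=0$ otherwise.

By symmetry, $X(T)$ and $Y(T)$ both lie within $2y$ of $q$. So every moment of $Z(T)$ is bounded uniformly in $T$. It follows that $\nu_\mu$ has all moments, and that $\E Z(T)$ converges to its mean. For $y\ge T$ we have $q=0$, so $X(T)$ and $Y(T)$ are also integrable, locally uniformly in $T$.

\medskip\noindent
\textbf{The mean.} Consider
\[
\Psi(t)=\sum_{i\text{ of color }a}x_i(t)^++\sum_{i\text{ of color }b}x_i(t)^-=\int_0^\infty F+\int_{-\infty}^0G .
\]
We have $\Psi(0)=0$. A right mark changes $\Psi$ by $-X$, and a left mark changes it by $Y$. Between marks, Tanaka's formula writes its increment as a martingale increment plus half the increment of the total local time at $0$ of all the particles.

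The martingale is square integrable. Indeed, its quadratic variation grows at rate $F(0)+G(0)$, which is at most the number of marks plus the number of particles that have visited $0$. The total local time up to $T$ has mean $\mu T+\sqrt{2T/\pi}$. Hence
\begin{equation}\label{balance}
\E\Psi(T)=\frac{\mu T}2+O(\sqrt T)-\int_0^T\E Z(t)\,dt .
\end{equation}

On the other hand,
\[
\Psi=\int_\R\min\{F,G\}+\Psi^\circ,\qquad \Psi^\circ=\int_0^\infty D^++\int_{-\infty}^0D^- .
\]
The first term is at most $hZ^+$, so its mean is bounded. Let $\xi$ be the value of $D(0)$ at time $T$. Then $\Psi^\circ(T)=\sum_{j\le|\xi|}y_j$, where $y_j$ is the distance from the origin to the $j$-th particle on its right if $\xi>0$, and on its left if $\xi<0$.

Up to a bounded term, $\xi$ is the number of left marks, minus the number of right marks, plus the net current through the origin. The current is a difference of two Poisson variables of mean $\mu\sqrt{T/(2\pi)}$. So $\xi/\sqrt T$ converges to a centered normal variable of variance $2$, with all moments bounded.

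At time $T$ the positions form a Poisson process of intensity $\mu$ with one point added. On each side, therefore, $y_j/j\to1/\mu$ and $\sup_jy_j/j$ has moments of all orders, both uniformly in $T$. It follows that
\[
\lim_{T\to\infty}\frac{\E\Psi(T)}T=\lim_{T\to\infty}\frac{\E\xi^2}{2\mu T}=\frac1\mu .
\]
Together with \eqref{balance}, this proves \eqref{mean}.

Finally, $Z=-(z_1-z_0)$ when $Z<0$, and $z_1-z_0\le Z$ when $Z>0$. So $Z+(z_1-z_0)\le2Z^+$. Taking expectations and letting $T\to\infty$ gives $\int z^+\nu_\mu(dz)\ge\mu/4>0$.\qed

\begin{thebibliography}{99}

\bibitem{Atar} R. Atar. A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection. \emph{Ann. Probab.} 53 (2025), 1825--1856.

\bibitem{BBNP} J. Berestycki, \'E. Brunet, J. Nolen and S. Penington. A free boundary problem arising from branching Brownian motion with selection. \emph{Trans. Amer. Math. Soc.} 374 (2021), 6269--6329.

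\bibitem{bees} J. Berestycki, \'E. Brunet, J. Nolen and S. Penington. Brownian bees in the infinite swarm limit. \emph{Ann. Probab.} 50 (2022), 2133--2177.

\bibitem{BBP} J. Berestycki, \'E. Brunet and S. Penington. Global existence for a free boundary problem of Fisher--KPP type. \emph{Nonlinearity} 32 (2019), 3912--3939.

\bibitem{CDGP} G. Carinci, A. De Masi, C. Giardin\`a and E. Presutti. Hydrodynamic limit in a particle system with topological interactions. \emph{Arab. J. Math.} 3 (2014), 381--417.

\bibitem{book} G. Carinci, A. De Masi, C. Giardin\`a and E. Presutti. \emph{Free Boundary Problems in PDEs and Particle Systems}. Springer, 2016. Section numbers refer to arXiv:1607.08124.

\bibitem{CCS} X. Chen, J. Chadam and D. Saunders. Higher-order regularity of the free boundary in the inverse first-passage problem. arXiv:2112.10918.

\bibitem{DF} A. De Masi and P. A. Ferrari. Separation versus diffusion in a two species system. \emph{Braz. J. Probab. Stat.} 29 (2015), 387--412.

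\bibitem{DFP} A. De Masi, P. A. Ferrari and E. Presutti. Symmetric simple exclusion process with free boundaries. \emph{Probab. Theory Related Fields} 161 (2015), 155--193.

\bibitem{Lie} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{Sch} D. G. Schaeffer. A new proof of the infinite differentiability of the free boundary in the Stefan problem. \emph{J. Differential Equations} 20 (1976), 266--269.

\end{thebibliography}
\end{document}
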